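# Free motion around black holes with discs or rings: chaos without a mass threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-like geodesics in the exact static fields of a Schwarzschild black hole encircled by thin rings or discs. The evidence for chaos in these fields has been numerical. For the Galactic centre it indicated that the circumnuclear ring must carry 10 to 30 per cent of the black-hole mass and must be approached closely. We prove that the existence of chaos has no such threshold. For a Bach–Weyl ring of *any* mass and *any* radius, the bound geodesics outside the ring contain Smale horseshoes. They therefore have positive topological entropy, include aperiodic orbits with a positive and explicitly known approximate Lyapunov exponent, and admit no further analytic integral. We also prove chaos inside rings and discs, under an explicit condition on the tidal field. The condition holds for both Galactic rings, however light they are, and for the accretion-disc model used earlier. The proofs continue an obstruction to regularity analytically from unstable to stable circular orbits, where inequalities show that it cannot vanish.

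## 1 Introduction

Free motion around an isolated stationary black hole is completely integrable. The black holes in galactic nuclei are not isolated, however. They are encircled by discs and tori whose gravity may destroy the integrability. The simplest exact setting for this question is the static and axially symmetric superposition of a Schwarzschild hole with a thin ring or disc.

Semerák & Suková (2010, 2012) found chaos in this system by Poincaré sections, spectra and recurrence methods. Suková & Semerák (2013, hereafter paper III) added Lyapunov-type indicators and then chose the parameters of the Galactic centre. Among the structures they tested, only the 2-parsec ring produced irregular orbits. It did so only when its mass was 10 to 30 per cent of the central mass and the stars could come close to it. Later numerical studies (Witzany, Semerák & Suková 2015; Polcar, Suková & Semerák 2019) compared the exact system with pseudo-Newtonian and charged counterparts.

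Computations of this kind cannot decide whether chaos is absent below some mass or merely hard to see. The closest analytical work is that of Polcar & Semerák (2019), who evaluated Melnikov integrals numerically at first order in the external mass. For the Schwarzschild hole they had to use a pseudo-Newtonian potential, because the second metric function of the superposition is not known in closed form.

Here we treat the exact space-times. Section 2 sets up a test for chaos which needs only the equatorial potential. Section 3 proves that every Bach–Weyl ring, whatever its mass and radius, has chaotic bound orbits in its exterior (Theorem 1). Section 4 proves chaos in the interior of rings and discs (Theorem 2). We compare with earlier methods in section 5 and turn to the Galactic nucleus in section 6. No numerical integration is used.

### 1.1 The fields considered

In geometrised units the metric is

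$$ds^2=-e^{2\nu}dt^2+\rho^2e^{-2\nu}d\phi^2+e^{2\lambda-2\nu}(d\rho^2+dz^2). \tag{1}$$

In vacuum, $\nu$ is harmonic, $\lambda_{,\rho}=\rho(\nu_{,\rho}^2-\nu_{,z}^2)$ and $\lambda_{,z}=2\rho\nu_{,\rho}\nu_{,z}$. Both functions are even in $z$. A dot will denote $\rho\,d/d\rho$ in the equatorial plane, and we put $v=\dot\nu$. On vacuum parts of that plane,

$$\dot\lambda=v^2,\qquad \nu_{,zz}=-\dot v/\rho^2,\qquad \lambda_{,zz}=2v\,\nu_{,zz}. \tag{2}$$

We write $\nu=\nu_S+\hat\nu$ and $v=v_S+\hat v$. A hole of mass $M$ contributes $\nu_S=-\operatorname{arsinh}(M/\rho)$ and $v_S=M/\sqrt{\rho^2+M^2}$. Its Schwarzschild radial coordinate is $r=M+\sqrt{\rho^2+M^2}$.

The potential $\hat\nu$ is a superposition of Bach–Weyl ring potentials of Weyl radii $b'$, with a positive measure $d\mathcal M(b')$ of finite total mass $\mathcal M>0$. This covers single rings, several rings, and discs of positive density. The source *contains a ring at $b$* if the measure has an atom there.

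Let $a_n=[(2n)!/(4^n n!^2)]^2$. Expanding the elliptic integral in the ring potential gives, for $z=0$,

$$\hat\nu=-\sum_{n\ge0}a_nm_n\rho^{-2n-1},\qquad m_n=\int b'^{\,2n}d\mathcal M\qquad(\text{all }b'\le b<\rho), \tag{3}$$

$$\hat\nu=-\sum_{n\ge0}q_n\rho^{2n},\qquad q_n=a_n\int b'^{\,-2n-1}d\mathcal M\qquad(\rho<b\le\text{all }b'). \tag{4}$$

In both cases $\dot v<0$. If there is a ring at $b$, then $\nu\to-\infty$ and $|v|\to\infty$ as $\rho\to b$. The following combination vanishes for the hole alone:

$$D\equiv\dot v+v(1-v^2)=\dot{\hat v}+\hat v\,(1-v^2-vv_S-v_S^2). \tag{5}$$

## 2 Detecting chaos on equatorial loops

### 2.1 Circular orbits and their loops

A geodesic with constants $\mathcal E=-u_t$ and $\ell=u_\phi\ne0$ satisfies

$$\mathcal E^2=V^2+e^{4\nu-2\lambda}(u_\rho^2+u_z^2),\qquad V^2=e^{2\nu}+\ell^2e^{4\nu}/\rho^2. \tag{6}$$

For fixed $\ell$, the function $\mathcal E(\rho,z,u_\rho,u_z)$ is an analytic Hamiltonian with two degrees of freedom. The plane $z=u_z=0$ is invariant. With $A=\mathcal E^2/\ell^2$ and $B=1/\ell^2$, define

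$$\begin{aligned}W&=B\rho^2e^{-4\nu}(V^2-\mathcal E^2)=1-\rho^2(Ae^{-4\nu}-Be^{-2\nu}),\\ W_\nu&=\rho^2(4Ae^{-4\nu}-2Be^{-2\nu}).\end{aligned} \tag{7}$$

Motion is allowed where $W\le0$. In the equatorial plane,

$$(V^2)^{\displaystyle\cdot}=2e^{2\nu}\left[v-\ell^2e^{2\nu}(1-2v)/\rho^2\right]. \tag{8}$$

Hence there is a circular orbit at each radius $\rho_c$ where $0<v<1/2$. Its constants are

$$A=\frac{e^{4\nu}(1-v)}{\rho^2v},\qquad B=\frac{e^{2\nu}(1-2v)}{\rho^2v}\qquad\text{at }\rho=\rho_c. \tag{9}$$

In particular $\mathcal E^2>e^{2\nu(\rho_c)}$. The squared angular momentum $L=1/B$ of these orbits obeys

$$\frac{\dot L}{L}=\frac{S}{v(1-2v)},\qquad S=v(1-v)(1-5v)+D. \tag{10}$$

An orbit is radially stable for $S>0$ and unstable for $S<0$. Along the family, $d\mathcal E^2=e^{4\nu}\rho^{-2}dL$.

From now on $A$ and $B$ have the values (9), so $W$ has a double zero at $\rho_c$. Suppose that the orbit is unstable and that a neighbouring zero $\rho_t$ of $W$ is simple. Then a geodesic leaves $\rho_c$, turns at $\rho_t$ and returns asymptotically. We call it a *loop*.

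A simple zero $\rho_*$ of $S$ will be called *marginal*. Near it, (8) is proportional in leading order to $(\rho-\rho_*)^2-(\rho_c-\rho_*)^2$. So $W$ has exactly one further zero nearby. This zero is holomorphic in $\rho_c$, and

$$\rho_t-\rho_c=-3(\rho_c-\rho_*)+O\big((\rho_c-\rho_*)^2\big). \tag{11}$$

**Definition.** A loop is *chaotic* if the following holds for its $\ell$ and for every energy in some interval immediately above its energy. The flow of (6) has a hyperbolic periodic orbit with a transverse homoclinic orbit, in a neighbourhood of the loop which shrinks to it as the energy decreases.

Each such energy level contains a Smale horseshoe of bound orbits which stay near the loop for all time. The flow there has positive topological entropy and no non-constant real-analytic integral (Moser 1973).

The Lyapunov exponents can also be identified. By (6), (8) and (10), the unstable circular orbit repels at the proper-time rate $\kappa$ given by

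$$\kappa^2=-\frac{e^{2\nu-2\lambda}S}{\rho^2(1-2v)}\quad\text{at }\rho=\rho_c. \tag{12}$$

*Near a chaotic loop there are ergodic invariant measures of positive entropy whose maximal Lyapunov exponent is as close to $\kappa$ as we please.* To see this, code the horseshoe by two symbols, with the periodic orbit as $\dots000\dots$, and give the symbol 1 a small Bernoulli probability. The exponent is the mean logarithmic expansion divided by the mean return time, and both are integrals of continuous functions. It therefore approaches the exponent of the periodic orbit as the probability tends to zero. That exponent tends to $\kappa$ as the energy decreases to that of the loop.

### 2.2 Vertical deviations

In the parameter $d\sigma=e^{2\nu-2\lambda}d\tau$, the motion is that of a unit mass with zero energy in the potential $-F/2$, where $F=-\ell^2e^{2\lambda}W/\rho^2$. Along an equatorial orbit $\rho_{,\sigma}^2=F$, and a small vertical deviation obeys $z_{,\sigma\sigma}=\tfrac12F_{,zz}z$. By (2),

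$$F_{,zz}=\ell^2e^{2\lambda}\rho^{-4}\,\dot v\,(4vW+W_\nu).$$

Taking $\rho$ as the independent variable, we obtain

$$W\ddot z+\left[\tfrac12\dot W+(v^2-2)W\right]\dot z+\tfrac12\dot v\,(4vW+W_\nu)\,z=0. \tag{13}$$

At $\rho_c$ we have $W=0$, $W_\nu>0$ and $\dot v<0$, so the circular orbit is vertically stable, with some frequency $\omega$. An unstable circular orbit is thus a saddle-centre of (6).

We use the following theorem of Lerman (1991), in the form given by Grotta Ragazzo (1994) and Yagasaki (2000). See also sections 2.1 and 3 of Yagasaki & Yamanaka (2019).

**Saddle-centre criterion.** *Let an analytic Hamiltonian with two degrees of freedom have a saddle-centre with a homoclinic loop lying in an invariant symplectic plane. Take the solution of the normal variational equation which is asymptotic to $e^{i\omega\sigma}$ as $\sigma\to-\infty$. If it is not asymptotic to a constant multiple of $e^{i\omega\sigma}$ as $\sigma\to+\infty$, then every sufficiently small Lyapunov periodic orbit around the saddle-centre has transverse homoclinic orbits near the loop.*

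In other words, a loop which reflects vertical oscillations is chaotic. The condition is the same in $\sigma$ as in Killing time, since $dt/d\sigma$ tends exponentially to a constant at both ends.

Put $z=\rho e^{-\lambda}g$ in (13) and use $\dot W=2(W-1)+vW_\nu$. In any analytic equatorial coordinate $x$, with a prime for $d/dx$, the result is

$$\begin{gathered}Yg''+\tfrac12Y'g'=Qg,\\ Y=\dot x^2e^{-2\lambda}W,\qquad Q=e^{-2\lambda}\left(1-v^2-\tfrac12W_\nu D\right).\end{gathered} \tag{14}$$

With $dx/d\psi=\sqrt Y$ this reads $g_{,\psi\psi}=Qg$. An additive constant in $\lambda$ is immaterial. For the hole alone, $Q=1$.

### 2.3 The product of two solutions

We use the classical device of Hermite and Lindemann (Whittaker & Watson 1927, §§19.5 and 23.7). Products $P=g_1g_2$ of solutions of (14) span the solutions of

$$YP'''+\tfrac32Y'P''+(\tfrac12Y''-4Q)P'-2Q'P=0. \tag{15}$$

This equation has the first integral

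$$\mathcal I=P_{,\psi}^2-2PP_{,\psi\psi}+4QP^2=(g_1g_{2,\psi}-g_2g_{1,\psi})^2. \tag{16}$$

With $s=x-x_c$, write $Y=s^2h$, $h=\sum h_ks^k$ and $Q=\sum Q_ks^k$. For real circular orbits, $h_0$ has the sign of $S$, and $Q_0>0$ by vertical stability. Henceforth $P=\sum P_ns^n$ denotes the solution of (15) which is holomorphic at $\rho_c$ and has $P_0=1$. Its coefficients satisfy

$$\sum_{j=0}^n(n+j)\,(jn\,h_{n-j}-4Q_{n-j})\,P_j=0. \tag{17}$$

The coefficient of $P_n$ is $2n(n^2h_0-4Q_0)$. It can vanish only at *resonances* $n^2h_0=4Q_0$, and these do not occur for unstable orbits. In particular,

$$P_1=\frac{2Q_1}{h_0-4Q_0},\qquad P_2=\frac{8Q_2-(6h_1-12Q_1)P_1}{16(h_0-Q_0)}. \tag{18}$$

Evaluating (16) at $\rho_c$ gives $\mathcal I=4Q_0$.

Now measure $\psi$ from a simple zero $\rho_t$ of $W$. Let $g_e$ and $g_o$ be the even and odd solutions, with $g_e=g_{o,\psi}=1$ at $\psi=0$. Continue $P$ to $\rho_t$ along a path $\gamma$, which for a loop is the real segment. There

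$$P=k_1g_e^2+k_2g_o^2+\Delta\,g_eg_o,\qquad \mathcal I=\Delta^2-4k_1k_2. \tag{19}$$

This defines $\Delta(\rho_c)$ up to sign. It vanishes exactly when $P$ is holomorphic at $\rho_t$.

**Lemma 1.** *A loop with $\Delta\neq0$ is chaotic.*

*Proof.* Suppose that the loop does not reflect, and put $\sigma=0$ at the turning point. Let $z\sim e^{i\omega\sigma}$ as $\sigma\to-\infty$. The equation is even in $\sigma$, so $\bar z(-\sigma)$ is also a solution. It is proportional to $z(\sigma)$, since both behave as multiples of $e^{i\omega\sigma}$ at $+\infty$. Thus $|z|^2$ is even.

On the incoming branch, $z$ is a Frobenius solution at $\rho_c$ with an imaginary exponent. So $|z|^2$ extends holomorphically to $\rho_c$ and is a non-zero multiple of $\rho^2e^{-2\lambda}P$. Its evenness gives $\Delta=0$. Hence $\Delta\neq0$ implies reflection, and the criterion applies. ∎

**Lemma 2.** *Starting from a loop, move $\rho_c$ along a curve in the complex plane on which $v\neq0$, $h_0\ne0$ and $\rho_t$ stays simple. Deform $\gamma$ continuously within the domain of holomorphy of the metric functions, avoiding the other zeros of $W$. Then $\Delta$ continues meromorphically along the curve, with poles only at resonances.*

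*Proof.* Locally in $\rho_c$, only finitely many of the factors $n^2h_0-4Q_0$ have zeros. None vanishes identically, because none vanishes at the initial loop. The other factors are bounded below in modulus by a constant times $n^2$.

Multiply $P$ by the finitely many exceptional factors. Equation (17) and Cauchy's estimates for $h_k$ and $Q_k$ then bound its coefficients by a geometric sequence, locally uniformly in $\rho_c$. The continuation along $\gamma$ and the decomposition (19) depend holomorphically on parameters. ∎

It is therefore enough to show that some continuation of $\Delta$ does not vanish identically. The zeros of $\Delta$ in the original family of loops are then isolated. We shall continue to *stable* circular orbits, where the interval between $\rho_t$ and $\rho_c$ is forbidden and the solutions do not oscillate.

**Lemma 3.** *Let $\rho_c$ be stable, let $\rho_t<\rho_c$ be the neighbouring zero of $W$, and assume that it is simple and that $v>0$ on $[\rho_t,\rho_c]$.*

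*(a) No non-zero real solution of (15) is holomorphic at both ends and vanishes at $\rho_c$.*

*(b) If $\rho_c$ is not resonant and $\Delta=0$, then $P$ is a product of two real solutions of (14), and for one of them $\dot z/z>0$ throughout $(\rho_t,\rho_c)$.*

*Proof.* On this interval $W>0$ and $\mathcal E^2>e^{2\nu(\rho_c)}\ge e^{2\nu}$, so $W_\nu>0$. With $k=e^\lambda\rho^{-2}\sqrt W$, equation (13) becomes

$$k\,(k\dot z)^{\displaystyle\cdot}=-\tfrac12e^{2\lambda}\rho^{-4}\,\dot v\,(4vW+W_\nu)\,z.$$

The coefficient on the right is positive. Hence the solutions $z_e$ and $z_o$ corresponding to $g_e$ and $g_o$ are positive and strictly increasing, for a suitable choice of the sign of $\psi$.

In case (a) the solution has the form $k_1g_e^2+k_2g_o^2$, and $\mathcal I=0$. It is therefore a multiple of $g_e^2$ or of $g_o^2$, neither of which tends to zero at $\rho_c$.

In case (b) we have $-4k_1k_2=4Q_0>0$. So $P$ has the factor $\sqrt{|k_1|}\,g_e+\sqrt{|k_2|}\,g_o$, whose $z$ is positive and increasing. ∎

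## 3 Outside a ring of arbitrary mass and radius

**Theorem 1.** *Let $M\ge0$. Let the source lie at radii $\le b$ and contain a ring at $b$. Outside the ring there is exactly one marginal orbit $\rho_*$, and exactly one circular orbit $\rho_{\rm mb}<\rho_*$ with $\mathcal E=1$. Every $\rho_c\in(\rho_{\rm mb},\rho_*)$ carries a loop. All these loops are chaotic, except possibly for a set of $\rho_c$ with no accumulation point in that interval.*

In particular, the Schwarzschild hole with a single Bach–Weyl ring has horseshoes of bound time-like geodesics for **every** $\mathcal M>0$ and **every** $b>0$.

### 3.1 The circular orbits

Put $y=1/\rho$. As $y$ grows from $0$ to $1/b$, $v$ grows from $0$ to $\infty$. By (5),

$$-\frac Dv=\frac{\hat v}{v}\left[\left(\frac{d\ln\hat v}{d\ln y}-1\right)+v^2+vv_S+v_S^2\right]. \tag{20}$$

The series (3) has non-negative coefficients, so $d\ln\hat v/d\ln y$ is non-decreasing and at least 1. The ratio $\hat v/v$ is also non-decreasing, because $\hat v/y$ increases and $v_S/y$ does not. Thus $-D/v$ increases from zero.

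The product $(1-v)(1-5v)$ has a negative $y$-derivative while $v<1/2$. Consequently $S$ has exactly one zero $\rho_*$ in this range, and the zero is simple.

So $L$ falls from infinity at the photon orbit to a minimum at $\rho_*$, and then rises to infinity. The energy also falls from infinity, and then rises to 1. This gives $\rho_{\rm mb}$.

For $\ell^2>L(\rho_*)$, the function $V^2$ starts from 0 at the ring, has one maximum and one minimum, and tends to 1. Therefore:

- For $\rho_c\in(\rho_{\rm mb},\rho_*)$ there is a loop with a simple apocentre $\rho_t>\rho_*$.
- For $\rho_c>\rho_*$ there is exactly one zero $\rho_t\in(b,\rho_c)$, and it is simple.

The two cases are joined by taking $\rho_c$ along a small complex half-circle around $\rho_*$. By (11), the straight segment $\gamma$ merely rotates. Thus Lemma 2 continues $\Delta$ to all $\rho_c>\rho_*$.

Assume, for a contradiction, that $\Delta\equiv0$. We shall let $\rho_c\to\infty$.

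### 3.2 The limit of distant orbits

Take $x=y$, $\epsilon=1/\rho_c$, $\mu=M+\mathcal M$ and $\lambda(\infty)=0$. From (2), (3) and (5),

$$\nu=-\mu y-\left(\tfrac14m_1-\tfrac16M^3\right)y^3+O(y^5),\qquad e^{-2\lambda}=1+\mu^2y^2+O(y^4),$$

$$D=-d\,y^3+O(y^5),\qquad d=\mu^3-M^3+\tfrac32m_1.$$

By (9), $A$ and $B$ are holomorphic at $\epsilon=0$, and both equal $\epsilon/\mu+O(\epsilon^2)$. Equation (14) gives

$$\begin{aligned}Y&=e^{-2\lambda}\,(y^2-Ae^{-4\nu}+Be^{-2\nu}),\\ Q&=1+O(y^4)+\frac{\epsilon d}{\mu}\left[y+6\mu y^2+O(y^3)\right]+O(\epsilon^2y).\end{aligned}$$

Both $h$ and $Q$ are holomorphic near $y=\epsilon=0$, and $h=e^{-2\lambda}$ at $\epsilon=0$. Their Taylor coefficients at $y=\epsilon$ are

$$\begin{gathered}h_0=1-6\mu\epsilon+O(\epsilon^2),\qquad h_1=O(\epsilon),\\ Q_0=1+O(\epsilon^2),\qquad Q_1=O(\epsilon),\qquad Q_2=6d\epsilon+O(\epsilon^2).\end{gathered} \tag{21}$$

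The point $\epsilon=0$ is the Keplerian resonance $n=2$, but it produces no pole. Indeed, (18) gives $P_1=O(\epsilon)$ and $P_2=-d/(2\mu)+O(\epsilon)$.

For $n\ge3$ and small $\epsilon$ we have $|n^2h_0-4Q_0|\ge n^2/2$. Hence the series for $P$ converges uniformly near $y=\epsilon=0$. Its limit is

$$P_\infty=1-\frac{d}{2\mu}\,y^2+O(y^3).$$

By continuous dependence on parameters, $P\to P_\infty$ together with its derivatives on compact subsets of $0<y<1/b$.

The limiting equation has $W=1$ and $W_\nu=0$, so it reads $\ddot g-v^2\dot g-(1-v^2)g=0$. It can be solved for any potential. Its solutions are $\rho$ and $\rho J$, where

$$J(y)=\int_0^y y'e^{\lambda(y')}dy'=\tfrac12y^2-\tfrac18\mu^2y^4+\dots$$

Thus $P_\infty$ is a combination of $\rho^2$, $\rho^2J$ and $\rho^2J^2$. Matching the expansion at $y=0$ gives

$$P_\infty=\rho J\cdot\rho\,(2+CJ),\qquad C=\mu^2-\frac{2d}{\mu}=-\mu^2+\frac{2M^3}{\mu}-\frac{3m_1}{\mu}. \tag{22}$$

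As a check, the hole alone has $C=M^2$ and $J=(\sqrt{1+M^2y^2}-1)/M^2$. This gives $P_\infty=1$, as spherical symmetry requires.

### 3.3 An inequality valid for all parameters

We claim that

$$2+CJ>0\qquad\text{for }0\le y\le1/b. \tag{23}$$

Since $J$ increases, it suffices to prove $-C<2/J_b$, where $J_b=J(1/b)$.

Put $N=\mu^2-M^2=2M\mathcal M+\mathcal M^2$ and

$$j(y)=\int_0^y\frac{y'\,dy'}{\sqrt{1+M^2y'^2}}\le\tfrac12y^2.$$

Integrating $\dot\lambda=v^2\ge(v_S+\mathcal My)^2$ inwards from infinity gives

$$\lambda\le-\tfrac12\ln(1+M^2y^2)-Nj.$$

So $dJ\le e^{-Nj}dj$. With $\xi=N/(2b^2)$, this yields $J_b\le(1-e^{-\xi})/N$.

The function $\xi/(1-e^{-\xi})$ exceeds both $1+\xi/2$ and $\xi$. It therefore exceeds their weighted mean $\tfrac34+\tfrac58\xi$, and

$$2/J_b>3b^2+\tfrac54N.$$

On the other hand, $m_1\le\mu b^2$ gives $-C\le3b^2+\mu^2-2M^3/\mu$. Subtracting,

$$\frac{2}{J_b}+C>\frac{\mu^3-5\mu M^2+8M^3}{4\mu}>0.$$

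The last step holds because the inequality of arithmetic and geometric means gives $\mu^3+4M^3+4M^3\ge3\cdot16^{1/3}\mu M^2$. This proves (23).

### 3.4 The contradiction

The two factors in (22) correspond to $z_1=e^{-\lambda}\rho^2J$ and $z_2=e^{-\lambda}\rho^2(2+CJ)$. The derivative $\dot J=-y^2e^\lambda$ is bounded. By (23), both factors therefore satisfy

$$\dot z_i/z_i=-v^2+O(1)\longrightarrow-\infty\qquad\text{as }\rho\to b.$$

Fix a radius $\rho_1>b$ at which both logarithmic derivatives are negative.

For small $\epsilon$ we have $W(\rho_1)>0$, so $\rho_t<\rho_1<\rho_c$, and there is no resonance. By (16), the two factors of $P$ have

$$\frac{\dot z}{z}=1-v^2+\frac{\dot P\pm2e^{\lambda}\sqrt{Q_0/W}}{2P}. \tag{24}$$

At $\rho_1$ these two numbers converge to $\dot z_1/z_1$ and $\dot z_2/z_2$. Both are thus negative for small $\epsilon$, which contradicts Lemma 3(b).

Hence $\Delta\not\equiv0$, and Theorem 1 follows from Lemmas 1 and 2. ∎

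## 4 Inside a ring or a disc

Let $M>0$ and let the source lie at radii $\ge b$. Its tidal strength at the hole is measured by

$$T=M^2\int b'^{\,-3}d\mathcal M=4M^2q_1.$$

We consider two alternative hypotheses.

- **(H1)** $b\ge90M$ and $0<T\le2\times10^{-9}$.
- **(H2)** $b>\sqrt{24}\,M$, so that the source lies beyond $r=6M$, and the mass is sufficiently small for the given shape of the source.

**Theorem 2.**

*(i) Under (H1) or (H2) there is a marginal orbit $\rho_{\rm in}$ near $r=6M$. Consider the family of loops which starts there with $\rho_c<\rho_{\rm in}$, followed as long as its apocentre remains a simple zero lying in vacuum. All but a discrete set of these loops are chaotic.*

*(ii) Assume (H1), and let the source contain a ring at $b$. Then there is exactly one further marginal orbit $\rho_{\rm out}<b$. The circular orbits in an interval $(\rho_{\rm out},\rho_h)$, with $\rho_h<b$, carry loops whose pericentres range from $\rho_{\rm out}$ to below $\rho_{\rm in}$. All but a discrete set of these loops are chaotic.*

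Here "discrete" again means without an accumulation point in the open parameter interval. Neither hypothesis bounds the mass from below.

In the proof we set $M=1$ and $w=-\hat v=\sum2nq_n\rho^{2n}>0$. Note that $q_n\le q_1b^{2-2n}$ for $n\geq1$. Under (H1) we write $\eta=700\,T\le1.4\times10^{-6}$.

### 4.1 The circular orbits

Where $v>0$, equation (5) gives

$$-D=w\left[\dot w/w+1-(v^2+vv_S+v_S^2)\right].$$

Here $\dot w/w\ge2$ is non-decreasing, and $v<v_S<1$ are both decreasing. So $-D$ is positive and increasing. Assume (H1) and consider three ranges of $v$.

- For $1/5\le v<1/2$ we have $S<0$.
- For $1/12\le v\le1/5$ we have $\rho<12$, and the series give $w,\dot w,\ddot w\le\eta$. Hence $|D|\le2\eta$, $|\dot D|\le3\eta$ and $0.08\le-\dot v\le1$. It follows that
$$(S/v)^{\displaystyle\cdot}=-\dot v\,(6-10v)+(D/v)^{\displaystyle\cdot}\ge0.32-324\eta>0.$$
Also $S>0$ at $v=1/12$. This gives one simple zero $\rho_{\rm in}$.
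- For $0<v\le1/12$ we have $\dot S=(1-12v+15v^2)\dot v+\dot D<0$. If there is a ring at $b$, then $v$ vanishes at some $\rho_0<b$, where $S=D<0$. This gives exactly one more simple zero $\rho_{\rm out}$.

Under (H2), on any compact part of the vacuum interval, $S$ is $C^1$-close to its Schwarzschild form. Its only zero there is then the simple zero $\rho_{\rm in}$.

For stable $\rho_c>\rho_{\rm in}$, the function $V^2$ rises from 0 at the horizon to a single maximum and then falls until $\rho_c$. So $W$ has exactly one zero below $\rho_c$. It is simple, and we call it the *inner zero*. As in section 3.1, a half-circle around $\rho_{\rm in}$ continues the function $\Delta$ of family (i) to these stable orbits, with $\rho_t$ the inner zero.

We shall show that $P$ has a pole at some resonant $\rho_c$, and this suffices. The leading Laurent coefficient at such a pole is a non-zero solution of (15). It is holomorphic at $\rho_c$, and it vanishes there because $P_0=1$ has no pole. If $\Delta\equiv0$, it is also holomorphic at $\rho_t$, contrary to Lemma 3(a).

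### 4.2 The sign of the tidal terms

Take $x=1/r$. Then

$$\rho^2=\frac{1-2x}{x^2},\qquad v_S=\frac{x}{1-x},\qquad \dot x=-\frac{x(1-2x)}{1-x}.$$

Let $\chi=\hat\nu-\hat\nu(\rho_c)$. Let $\hat\lambda=\lambda-\tfrac12\ln(1-v_S^2)$, normalised to vanish at $\rho_c$, so that $\dot{\hat\lambda}=-w(2v_S-w)$. Equation (14) becomes

$$\begin{aligned}Y&=e^{-2\hat\lambda}\left[x^2(1-2x)-\alpha e^{-4\chi}+\beta(1-2x)e^{-2\chi}\right],\\ Q&=e^{-2\hat\lambda}(1+\Theta),\qquad \Theta=\frac{w(2v_S-w)-UD}{1-v_S^2},\\ U&=\frac1{x^2}\left[\frac{2\alpha e^{-4\chi}}{1-2x}-\beta e^{-2\chi}\right].\end{aligned} \tag{25}$$

The constants are $\alpha=x_c^2(1-2x_c)(1/v-1)$ and $\beta=x_c^2(1/v-2)$, with $v$ taken at $\rho_c$.

For the hole alone, $\alpha=x_c(1-2x_c)^2$ and $\beta=x_c(1-3x_c)$. Hence $2\alpha-\beta=x_c(1-5x_c+8x_c^2)>0$, and $h$ equals $h_S=1-6x_c-2s$.

A superscript $(1)$ will denote the part linear in $\hat\nu$, at fixed $\alpha$ and $\beta$. With $R=1/x-1$, so that $1-v_S^2=\rho^2/R^2$, we find

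$$\begin{aligned}Q^{(1)}=\sum_{n\ge1}2nq_n\Big\{&-4\int_{x_c}^x\frac{\rho^{2n-2}}{x^2}\,dx+2R\rho^{2n-2}\\ &+\frac{2\alpha-\beta+2\beta x}{x^4}\left[3\rho^{2n-2}+(2n-2)R^2\rho^{2n-4}\right]\Big\}.\end{aligned} \tag{26}$$

Consider the functions whose $k$-th derivative at $x_c$ has the sign $(-1)^k$ or vanishes, for every $k\ge0$. This class is closed under sums and products. For $0<x_c<1/2$ it contains $1/x$, $R$ and $\rho^2$, and hence every term of (26).

No cancellation between multipoles is therefore possible. Keeping only the $x^{-4}$ term of $n=1$, we obtain

$$(-1)^kQ^{(1)}_k\ge\tfrac32\,T\,(2\alpha-\beta)\binom{k+3}{3}x_c^{-4-k}>0. \tag{27}$$

### 4.3 A pole under (H2)

Choose $n\ge3$ so large that the Schwarzschild resonance $x_c=(1-4/n^2)/6$ lies in vacuum. It is a simple zero of $n^2h_0-4Q_0$, so it persists for small mass. At the perturbed resonance, (17) gives for $1\le j\le n$

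$$2j(j^2h_0-4Q_0)P_j=4jQ^{(1)}_j+2j(j-1)(2j-1)P_{j-1}+O(\mathcal M^2).$$

For $j<n$ the bracket on the left is negative. By (27) and induction, the right-hand side has the sign $(-1)^j$ and is of exact order $\mathcal M$, while $P_j$ has the opposite sign. At $j=n$ the right-hand side is thus non-zero, so $P_n$ has a pole.

### 4.4 A pole under (H1)

We use $n=3$ and bound the non-linear terms explicitly. Let $0.09\le x_c\le0.095$, and let $x$ range over the complex disc $|x-x_c|\le\delta=0.04$. There

$$0.05\le|x|\le0.135,\qquad |1-2x|\ge0.73,\qquad|\rho^2|\le508\le0.063\,b^2,$$

$$|v_S|\le0.16,\qquad|1-v_S^2|\ge0.974,\qquad\delta/|\dot x|\le1.25.$$

The series (4) gives

$$|w|,\ |\dot w|,\ |\chi|\le508\,T\sum_{n\ge1}n^2(0.063)^{n-1}<\eta.$$

The constants $\alpha$ and $\beta$ differ from their Schwarzschild values by less than $\eta$. So $\alpha\le0.063$, $\beta\le0.068$ and $2\alpha-\beta\ge0.055$.

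Substitution in (5) and (25) now gives the following bounds, each row using the preceding ones. For $U$, the last column refers to the value at $\chi=0$.

| Quantity | Bound on its modulus | Error of its linear approximation |
|---|---|---|
| $\hat\lambda$ | $0.41\eta$ | $1.25\eta^2$ |
| $D$ | $2.08\eta$ | $0.5\eta^2$ |
| $U$ | $97$ | $390\eta$ |
| $\Theta$ | $210\eta$ | $900\eta^2$ |
| $Q-1$ | $215\eta$ | $1100\eta^2<2T$ |

Similarly, $|Y-s^2h_S|\le3\eta$. Both $Y$ and $s^2h_S$ have a double zero at $x_c$, so the maximum principle gives $|h-h_S|\le3\eta/\delta^2<0.003$.

By (27), $(-\delta)^kQ_k^{(1)}\ge1500\,T$ for $k=1,2,3$. Cauchy's estimates therefore yield

$$\begin{gathered}1400\,T<(-\delta)^kQ_k<1.51\times10^5\,T\qquad(k=1,2,3),\\ |Q_0-1|<3.1\times10^{-4},\qquad|h_0-1+6x_c|<0.003,\\ |h_1+2|<0.075,\qquad|h_2|<1.9.\end{gathered} \tag{28}$$

In particular, $-0.008<Q_1<0<Q_2<0.2$.

The function $9h_0-4Q_0$ is positive at $x_c=0.09$ and negative at $x_c=0.095$. It thus has a zero in between, at a stable orbit. At that zero, (18) gives

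$$0<P_1=-\frac{9Q_1}{16Q_0}<0.57\,|Q_1|,\qquad P_2<0.$$

Equation (17) for $n=3$ reads $6(9h_0-4Q_0)P_3=-\Omega$, where

$$\Omega=-12Q_3+4(3h_2-4Q_2)P_1+5(6h_1-4Q_1)P_2. \tag{29}$$

By (28), the first term exceeds $2.6\times10^8\,T$. The second is smaller in modulus than $15|Q_1|<6\times10^7\,T$. The third is positive. Hence $\Omega>0$, and $P_3$ has a pole. This completes the proof of part (i).

### 4.5 Loops attached to the ring

Under the assumptions of part (ii), $L$ decreases on $(\rho_{\rm out},\rho_0)$ from $L(\rho_{\rm out})$ to zero. For $L(\rho_{\rm in})<\ell^2<L(\rho_{\rm out})$, the function $V^2$ has a maximum at some $\rho_m<\rho_{\rm in}$, then a minimum, and then a maximum at $\rho_c>\rho_{\rm out}$.

The difference $V^2(\rho_m)-V^2(\rho_c)$ is negative at the lower end of this range of $\ell^2$ and positive at the upper end. Its derivative with respect to $\ell^2$ is

$$(e^{4\nu}/\rho^2)(\rho_m)-(e^{4\nu}/\rho^2)(\rho_c),$$

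which is positive because $v<1/2$ between the two maxima. So the difference has a single, simple zero, at some $\rho_c=\rho_h$.

For $\rho_{\rm out}<\rho_c<\rho_h$, the function $W$ has two simple zeros below $\rho_c$. They are the pericentre of a loop and the inner zero. As $\rho_c\to\rho_h$ they merge at $\rho_m$, and their separation behaves as $\sqrt{\rho_h-\rho_c}$. This gives the stated range of pericentres.

We continue the function $\Delta$ of these loops in three steps.

1. Take $\rho_c$ once anticlockwise around $\rho_h$. The two simple zeros exchange places, with $\rho_t$ moving through the upper half-plane. The path $\gamma$ now ends at the inner zero and passes above the pericentre.
2. Decrease $\rho_c$ along the real axis, and bypass $\rho_{\rm out}$ on a small half-circle in the upper half-plane. By (11), the pericentre zero passes below $\rho_c$ and emerges on its right. The path $\gamma$ can then be straightened.
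3. Decrease $\rho_c$ through the stable range. Now $\gamma$ is the real segment from $\rho_c$ to the inner zero.

We have arrived at the function $\Delta$ of part (i), which does not vanish identically. Lemmas 1 and 2 complete the proof of Theorem 2. ∎

## 5 Comparison with earlier results and methods

Theorem 1 replaces the numerical evidence for chaos in the hole–ring field by a proof, valid on the whole parameter plane. Theorem 2(ii) concerns orbits inside the ring, which were the subject of paper III. Its hypothesis holds for all the ring fields in figures 8–10 of that paper, where $r_{\rm ring}\ge2\times10^4M$ and $\mathcal M\le M$.

Melnikov-type arguments have long been applied to perturbed Schwarzschild holes. Bombelli & Calzetta (1992) and Letelier & Vieira (1997) treated time-periodic perturbations, and Moeckel (1992) proved chaos in a relativistic analogue of Hill's problem. These results, like those of Polcar & Semerák (2019), require a small perturbation. Theorem 2(i) under (H2) is of the same type, but it applies to the exact superposition and to every positive density profile beyond $r=6M$. Theorem 1 has no small parameter. Theorem 2(ii) is not a small perturbation along its loops either, since their circular orbits owe their instability to the ring.

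The relation between reflection on a saddle-centre loop and complex monodromy is due to Grotta Ragazzo (1994) and Morales-Ruiz & Peris (1999). The use of a resonant coefficient as an obstruction goes back to Poincaré. What we add is the continuation through marginal orbits into the stable range, the limit (22) with the inequality (23), and the sign property (27). Together they make it unnecessary to know $\lambda$ in closed form.

## 6 An astrophysical case: the Galactic nucleus

We adopt the three models of paper III.

### 6.1 The inner ring

Here $b\simeq10^7M$, so $T\simeq10^{-21}\mathcal M/M$. Hypothesis (H1) holds for every astrophysically conceivable positive mass, and adding the outer ring does not affect it. Theorem 2(ii) gives horseshoes inside the ring, with orbits of parsec size. This includes the case $\mathcal M=0.01M$, for which paper III reported no chaos. Theorem 1 gives horseshoes outside the ring as well.

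The chaotic orbits need not graze the ring. At $\rho_{\rm out}$ we have $S=0$ and $v_S<0.1$, so

$$\dot w<-D<v<M/\rho.$$

Put $k=\rho_{\rm out}/b$. Since $a_n\ge1/(4n)$, a ring of mass $\mathcal M$ gives $\dot w\ge(\mathcal M/b)\,k^2/(1-k^2)^2$. Therefore

$$\frac{k^3}{(1-k^2)^2}<\frac{M}{\mathcal M}. \tag{30}$$

There are chaotic loops arbitrarily close to $\rho_{\rm out}$. Hence there are horseshoes whose orbits stay forever within $0.96\,b$ for $\mathcal M=0.01M$, and within $0.79\,b$ for $\mathcal M=0.3M$.

Their Lyapunov exponents are governed by (12). For orientation, take a nearly Keplerian loop of eccentricity $e$ and a light ring, $\mathcal M/M\ll e^2$. Then $w\simeq eM/b\simeq\mathcal M/[\pi(b-\rho_c)]$, and to leading order

$$\kappa\simeq e\,\sqrt{\pi M/\mathcal M}\;\sqrt{M/b^3}.$$

So the largest exponents do not become small for a light ring. They belong, however, to orbits which spend most of their time near the unstable circular orbit.

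### 6.2 The accretion disc

The inverted first Morgan–Morgan disc has the surface density $2\mathcal Mb\sqrt{1-b^2/\rho^2}/(\pi^2\rho^3)$, which gives $T=8\mathcal MM^2/(15\pi b^3)$. For $r_{\rm disc}=100M$ and $\mathcal M=0.01M$ we find $b\simeq99M$ and $T\simeq1.75\times10^{-9}$.

Thus (H1) holds for this disc and for every lighter one, and there are horseshoes between the hole and the rim. We make no claim about the distant S-star orbits examined in paper III.

### 6.3 The outer ring

For $b=4\times10^8M$ and $\mathcal M=10M$ we have $T\simeq1.6\times10^{-25}$. Theorem 2(ii) applies to this ring alone. By (30), it produces chaotic orbits which never go beyond $0.42\,b$.

## 7 Concluding remarks

We have proved that a Bach–Weyl ring around a Schwarzschild hole always makes some bound geodesics chaotic. For the Galactic parameters this also happens inside the ring, at any positive mass. The 10 to 30 per cent found in paper III is thus a threshold for seeing chaos in the sampled orbits, and not for its existence.

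Our results do not conflict with the regular sections of that paper. A horseshoe has zero phase-space volume, and we give no lower bound for the width of a surrounding chaotic layer or of the energy interval. Our energies also lie just above a pass of the effective potential, so other orbits with the same constants may reach the ring or the hole. Heavy discs close to the hole, thick tori and rotation are not covered.

The curvature singularity of the thin ring is not the source of the chaos. The horseshoes lie in compact vacuum regions and rest on transverse intersections. Each of them therefore survives any sufficiently small smooth change of the metric near its orbits which preserves stationarity and axial symmetry.

### 7.1 Related recent work

Maciejewski, Przybylska & Stachowiak (2013) proved non-integrability for a Zipoy–Voorhees field by differential Galois theory. Kokkinos (2026) excluded invariant irreducible Killing tensors of rank two in asymptotically flat Weyl space-times. Ramond (2026) excluded a deformed Carter constant for tidally deformed bodies in the Kerr field. These theorems rule out integrals but do not construct chaotic orbits. Xue (2020a,b) studied invariant tori and Arnold diffusion for small black-hole perturbations under non-degeneracy conditions. It would be useful to combine estimates of that type with the present results, in order to bound the volume of the irregular region.
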